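\documentclass[11pt,letterpaper]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\ispan}{ispan}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\argmin}{argmin}

\begin{document}

\title[Universal polar dual pairs as layers of dual lattices]{Universal polar dual pairs in $E_8$ and the Leech lattice as layers of dual lattices}
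\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodachov, Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova proved that fourteen pairs of spherical codes from $E_8$ and the Leech lattice are universal polar dual pairs: each code is the set of minima of the potential of the other. Their proof treats the pairs one at a time, using the Golay code and Smith normal forms found by computer. We give a short proof that needs no machine computation and no coordinates for the Leech lattice. Apart from two immediate cases, each pair consists of two full layers of the dual of a lattice $M$, and the theorem holds because the integer span of either layer contains $M$. For the sections of the Leech lattice we obtain this from one minimal counterexample argument, based on the moments of spherical designs.
\end{abstract}

\maketitle

\noindent{\bf Keywords}: {\it Discrete potentials, spherical designs, universal minima, polar duality, $E_8$ and Leech lattices}.

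\smallskip
\noindent{\bf MSC 2020}: {\it 05B30, 52C17; 11H06, 94B65}.

\section{Introduction}

By a \emph{spherical code} we mean a finite non-empty set $C$ on the unit sphere $\Sph^{n-1}\subset\R^n$. A \emph{potential} is a function $h:[-1,1]\to(-\infty,\infty]$ that is continuous as a map to the extended line and is finite on $(-1,1)$. For $y\in\Sph^{n-1}$ put
\[
U_h(y,C):=\sum_{x\in C}h(x\cdot y),\qquad m^h(C):=\min_{\Sph^{n-1}}U_h(\,\cdot\,,C),\qquad I(y,C):=\{x\cdot y:x\in C\}.
\]

\begin{definition}[\cite{BBDHSS}]
Two codes $C,D\subset\Sph^{n-1}$ form a \emph{universal polar dual pair} if
\begin{equation}\label{argmin}
\argmin U_h(\,\cdot\,,C)=D\qquad\text{and}\qquad \argmin U_h(\,\cdot\,,D)=C
\end{equation}
whenever $h$ and all its derivatives are positive on $[-1,1)$.
\end{definition}

For power potentials, such pairings among regular polytopes go back to Stolarsky \cite{Sto} and to Nikolov and Rafailov \cite{NR}. Borodachov \cite{Bor1,Bor2,Bor3} treated general potentials and found the pairs related to $E_8$. Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{BDHSS2} exhibited minima for most of the known sharp codes, which are listed in \cite{CK}. In \cite{BBDHSS} these six authors determined the complete sets of minima for the codes related to the Leech lattice. The purpose of this note is a simpler proof of their main theorem.

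To state it we need spherical designs and the \emph{polarization universal lower bounds} (PULB). Let $P_j^{(n)}$ be the Gegenbauer polynomials, orthogonal for the probability measure $\mu_n$ proportional to $(1-t^2)^{(n-3)/2}dt$ on $[-1,1]$. Given a space $\cP$ of polynomials, consider the condition
\begin{equation}\label{design}
U_f(y,C)=|C|\int f\,d\mu_n\qquad\text{for all } f\in\cP,\ y\in\Sph^{n-1}.
\end{equation}
The code $C$ is a \emph{$\tau$-design} \cite{DGS} if \eqref{design} holds for the polynomials of degree at most $\tau$. Equivalently, every polynomial on $\R^n$ of degree at most $\tau$ has the same mean on $C$ as on the sphere. It is a \emph{$\tau_{1/2}$-design} if \eqref{design} holds for the span of the $P_j^{(n)}$ with $j\le\tau+3$, $j\neq\tau+1$. We call $\tau$ or $\tau_{1/2}$ the \emph{type}. We quote the bounds only for the types that occur below.

\begin{theorem}[{\cite[Theorem 3.4]{BDHSS1}, \cite[Theorem 4.3]{Bor2}, \cite[Sections 4 and 5]{BDHSS2}}]\label{PULB}
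Let the code $C\subset\Sph^{n-1}$, the potential $h$, and the set of nodes $\cN$ be as in one of the following cases, with derivatives taken on $(-1,1)$.
\begin{itemize}
\item[(i)] $C$ is a $(2k-1)$-design, $h^{(2k)}>0$, and $\cN$ is the zero set of $P_k^{(n)}$.
\item[(ii)] $C$ is a $4$-design, $h^{(5)}>0$, and $\cN$ is the zero set of $(1+t)\big((n+2)t^2-2t-1\big)$.
\item[(iii)] $(n,k)$ is $(8,4)$ or $(24,6)$, $C$ is a $(2k-1)_{1/2}$-design, $h^{(2k)},h^{(2k+1)},h^{(2k+2)}>0$, and $\cN=\{j/\sqrt n: j\in\Z,\ |j|\le k/2\}$.
\end{itemize}
There are weights $w_\alpha>0$, depending only on $n$ and the type, with $\int f\,d\mu_n=\sum_{\alpha\in\cN}w_\alpha f(\alpha)$ for $f\in\cP$, and
\begin{equation}\label{bound}
U_h(y,C)\ge |C|\sum_{\alpha\in\cN}w_\alpha h(\alpha)\qquad\text{for all } y\in\Sph^{n-1}.
\end{equation}
Equality holds if and only if $I(y,C)\subseteq\cN$, and then $I(y,C)=\cN$.
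\end{theorem}

We call the potentials in Theorem \ref{PULB} \emph{admissible} for the type in question.

\begin{definition}[\cite{BBDHSS}]
A design $C$ is \emph{PULB-optimal} if $m^h(C)$ equals the right side of \eqref{bound} for every admissible $h$. A \emph{maximal PULB-optimal pair} is a universal polar dual pair of PULB-optimal codes.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.13]{BBDHSS}}]\label{main}
Each row of Table \ref{pairs} is a maximal PULB-optimal pair $(C,D)$. More precisely, $C$ and $D$ are designs of the stated type, and for every admissible $h$ we have \eqref{argmin} and
\[
\frac{m^h(C)}{|C|}=\frac{m^h(D)}{|D|}=\sum_{\alpha\in\cN}w_\alpha h(\alpha).
\]
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|l||c|c|c|c|}
\hline
$n$ & Type & $C$ & $D$ & $M$ & $\rho$ & $\rho'$ & $\theta$\\
\hline\hline
8 & $7_{1/2}$ & $C_{240}$ & $C_{2160}$ & $E_8$ & 2 & 4 & 2\\
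7 & 5 & $C_{56}$ & $C_{126}$ & $E_7$ & 3/2 & 2 & 1\\
6 & 4 & $C_{27}$ (Schl\"afli) & $-C_{27}$ & & & & \\
6 & 5 & $\pm C_{27}$ & $C_{72}$ & $E_6$ & 4/3 & 2 & 1\\
5 & 3 & $\pm C_{6}$ (simplex) & $C_{20}$ & $A_5$ & 5/6 & 3/2 & 1/2\\
5 & 3 & $\pm C_{16}$ (Clebsch) & $C_{10}$ & $D_5$ & 5/4 & 1 & 1/2\\
\hline
24 & $11_{1/2}$ & $C_{196560}$ & $C_{16773120}$ & $\Lambda_{24}$ & 4 & 6 & 3\\
23 & 7 & $C_{4600}$ & $\pm C_{47104}$ & (a) & 3 & 15/4 & 3/2\\
22 & 5 & $\pm C_{891}$ & three copies of $C_{2816}$ & (b) & 8/3 & 3 & 1\\
23 & 5 & $C_{552}$ & $\pm C_{11178}$ & (c) & 5/2 & 10/3 & 1\\
22 & 4 & $C_{275}$ (McLaughlin) & $-C_{275}$ & & & & \\
22 & 5 & $\pm C_{275}$ & $\pm C_{7128}$ & (d) & 12/5 & 10/3 & 1\\
22 & 3 & $\pm C_{100}$ (Higman--Sims) & two copies of $C_{352}$ & (e) & 11/5 & 5/2 & 1/2\\
21 & 3 & $\pm C_{112}$ & four copies of $C_{162}$ & (f) & 9/4 & 7/3 & 1/2\\
\hline
\end{tabular}
\medskip
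\caption{The pairs of \cite[Table 1]{BBDHSS}. The code $C_N$ has $N$ points, $\pm X$ stands for $X\cup(-X)$, and copies are isometric and disjoint. Up to scale, $C$ and $D$ are the layers of $M^*$ of norms $\rho$ and $\rho'$, and $\theta$ is the largest inner product between these layers. The lattices (a)--(f) are defined in Subsection \ref{lattices}. (The strength $7$ printed for $C_{11178}$ in that table should read $5$, as in \cite[Subsection 5.4]{BBDHSS}.)}
\label{pairs}
\end{table}

We keep one idea from \cite{BBDHSS}: a suitably scaled minimum has integrality properties that place it in a dual lattice. In that paper the relevant lattice is identified separately for each code, mostly by a Smith normal form (there are ten) or by a calculation in the Golay code, and its cosets are then examined in turn. We work instead in the space of the code, where $C$ and $D$ become full layers of a single lattice $M^*$. The main task is then to show that each code generates $M$. Proposition \ref{generation} does this for all twelve codes in (a)--(f) at once.

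For five of these codes, those with $4600$, $47104$, $552$, $11178$, and $891$ points, the generation property appears among the computer results of Dutour Sikiri\'c and Rybnikov \cite{DR}. The minima for $C_{100}$ correspond to the $704$ Hoffman--Singleton subgraphs of the Higman--Sims graph, which can also be counted combinatorially \cite{Haf}. Playing design moments against integrality is Venkov's method \cite{Ve1,Ve2,Neb}. Applying it to a shortest vector outside a sublattice is a familiar way to prove that an extremal lattice is generated by a layer; see \cite{Kom} and the references there. What we add is a version for cosets that still works for $3$-designs, where no fourth moment is available.

Section \ref{prel} reduces the theorem to a criterion about lattices. Section \ref{derived} finds the strengths of the codes derived from the Leech lattice. The criterion is verified for $E_8$ in Section \ref{E8} and for the Leech lattice in Section \ref{Leech}. No result of \cite{BBDHSS} is assumed.

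\section{Preliminaries}\label{prel}

The \emph{norm} of a vector is its squared length. A finite set of vectors of equal positive norm is identified with the spherical code obtained by scaling it. A \emph{layer} of a lattice is the set of all its vectors of a given norm, $M^*$ is the dual of the lattice $M$, and $\ispan$ denotes integer span.

\subsection{Spherical designs and equality in the PULB}
Let $X\subset\R^n$ be a $3$-design of norm $\nu$, and let $\E$ denote the mean over $x\in X$. For every $v\in\R^n$,
\begin{equation}\label{moments}
\E x=0,\qquad \E\,(v\cdot x)\,x=\frac{\nu}{n}\,v,\qquad \E\,(v\cdot x)^2x=0 .
\end{equation}
If $X$ is a $4$-design, then also
\begin{equation}\label{fourth}
\E\,(v\cdot x)^4=\frac{3\nu|v|^2}{n+2}\,\E\,(v\cdot x)^2 .
\end{equation}

As we rely on the equality case of Theorem \ref{PULB}, we recall the interpolation argument behind it. Let $q$ be the monic polynomial with a double zero at each node, except for a simple zero at $-1$ in case (ii), where $h^{(5)}>0$ forces $h(-1)<\infty$. Let $H$ be the Hermite interpolant of $h$ at the zeros of $q$. The remainder formula gives $H<h$ on $[-1,1]\setminus\cN$. In cases (i) and (ii) put $f:=H$. In case (iii) put $f:=H-\gamma q$, with $\gamma$ chosen to cancel the coefficient of $P^{(n)}_{2k}$. Then $\gamma>0$. Indeed, up to positive factors, this coefficient is a divided difference of $h$ of order $2k$ for $H$, and it is $\frac{(k+1)(2k+1)}{n+4k}-\sum_{\alpha\in\cN}\alpha^2>0$ for $q$. In all cases $f\in\cP$, $f=h$ on $\cN$, and $f<h$ elsewhere, so \eqref{design} yields \eqref{bound} and its equality case. When equality holds, \eqref{design} applied to the Lagrange polynomials shows that each node $\alpha$ occurs $w_\alpha|C|>0$ times.

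For a design $C$ of a given type, write
\[
C^\circ:=\{y\in\Sph^{n-1}: I(y,C)\subseteq\cN\}.
\]
In case (i) this is Borodachov's dual configuration \cite{Bor2}. By Theorem \ref{PULB}, \emph{a row of Table \ref{pairs} is settled once we know that $C$ and $D$ have the stated type, $C^\circ=D$, and $D^\circ=C$.}

\begin{remark}\label{even}
The two rows of type $4$ are immediate, as observed in \cite{Bor2,BDHSS2}. The codes $C_{27}$ and $C_{275}$ are $4$-designs with inner products $\{1,\frac14,-\frac12\}$ and $\{1,\frac16,-\frac14\}$, respectively \cite[Table 1]{CK}. These sets are $-\cN$, so $-C\subseteq C^\circ$. Conversely, the node $-1$ occurs in $I(y,C)$ for each $y\in C^\circ$. Hence $C^\circ=-C$, and likewise $(-C)^\circ=C$.
\end{remark}

We shall also use the covering bound of Fazekas and Levenshtein \cite{FL}.

\begin{lemma}\label{cover}
Let $X\subset\Sph^{n-1}$ be a $(2k-1)$-design and let $\alpha$ be the largest zero of $P_k^{(n)}$. Then $\max I(y,X)\ge\alpha$ for every $y\in\Sph^{n-1}$, and equality implies $y\in X^\circ$.
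\end{lemma}

\begin{proof}
Suppose $\max I(y,X)\le\alpha$. The polynomial $P_k^{(n)}(t)^2/(t-\alpha)$ has degree $2k-1$, has integral zero, and is nonpositive on $I(y,X)$. By \eqref{design} it vanishes on $I(y,X)$. So $y\in X^\circ$, and then the node $\alpha$ occurs.
\end{proof}

\subsection{A criterion for polar duality}
In the twelve remaining rows of Table \ref{pairs}, the scaled nodes are spaced one unit apart:
\begin{equation}\label{nodes}
\sqrt{\rho\rho'}\,\cN=\{-\theta,-\theta+1,\dots,\theta\}.
\end{equation}
To check this, note that $P_2^{(n)}$, $P_3^{(n)}$, $P_4^{(23)}$ are multiples of $nt^2-1$, $t((n+2)t^2-3)$, $(45t^2-1)(5t^2-1)$. The product $\rho\rho'$ is $n/4$, $(n+2)/3$, $45/4$ for the types $3$, $5$, $7$, and it is $n$ for the types $7_{1/2}$ and $11_{1/2}$.

\begin{lemma}\label{criterion}
Let $M$ be a lattice of full rank in $\R^n$. Suppose that the layers $C$ and $D$ of $M^*$ of norms $\rho$ and $\rho'$ are designs of the same type, that \eqref{nodes} holds, and that
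\begin{itemize}
\item[(A)] $c\cdot d\in\{-\theta,-\theta+1,\dots,\theta\}$ for all $c\in C$ and $d\in D$;
\item[(B)] $M\subseteq\ispan(C)$ and $M\subseteq\ispan(D)$.
\end{itemize}
Then $C^\circ=D$ and $D^\circ=C$.
\end{lemma}

\begin{proof}
By (A), $D\subseteq C^\circ$. Conversely, let $y$ be a point of $C^\circ$ scaled to norm $\rho'$, and fix $d\in D$. By \eqref{nodes}, $(y-d)\cdot c\in\Z$ for all $c\in C$, so $y-d\in M^*$ by (B). Thus $y$ is a vector of $M^*$ of norm $\rho'$, that is, $y\in D$. The same argument applies with $C$ and $D$ exchanged.
\end{proof}

\subsection{The two lattices and the sections of $\Lambda_{24}$}\label{lattices}
The lattices $E_8$ and $\Lambda:=\Lambda_{24}$ are even and unimodular, with minimal norms $2$ and $4$ \cite[Chapter 4]{CS}. Their layers are $7_{1/2}$-designs and $11_{1/2}$-designs, respectively \cite{Ve1,Ve2}. Let $\Lambda(2)$ and $\Lambda(3)$ be the layers of $\Lambda$ of norms $4$ and $6$; they have $196560$ and $16773120$ vectors. From $|x-s|^2\ge4$ we get
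\begin{equation}\label{basic}
x\cdot s\le \tfrac12|s|^2\qquad\text{for } x\in\Lambda(2),\ s\in\Lambda,\ s\ne x .
\end{equation}

Take $s_1,\dots,s_r\in\Lambda$ with one of the Gram matrices $G$ of Table \ref{sections}. Let $V$ be their orthogonal complement, $n=24-r$ its dimension, and $\pi$ the orthogonal projection onto $V$. Put
\[
M:=\Lambda\cap V,\qquad\text{so that}\qquad M^*=\pi(\Lambda).
\]
The second formula holds because a vector of $V$ has integer inner products with $\pi(\Lambda)$ exactly when it lies in $\Lambda^*=\Lambda$. Call $(x\cdot s_1,\dots,x\cdot s_r)\in\Z^r$ the \emph{label} of $x\in\Lambda$. If $x$ and $x'$ have labels $a$ and $a'$, then
\begin{equation}\label{proj}
\pi x\cdot\pi x'=x\cdot x'-Q(a,a'),\qquad\text{where } Q(a,a'):=a^{t}G^{-1}a'.
\end{equation}
Write $Q(a):=Q(a,a)$ and
\[
X(a):=\{\pi x: x\in\Lambda(2)\text{ has label }a\}.
\]
The vectors of $X(a)$ have norm $4-Q(a)$, and $X(-a)=-X(a)$. The twelve codes of Table \ref{sections} are the ones constructed in \cite[Section 5]{BBDHSS}. The norms of $X(a)$ and $X(b)$ are the numbers $\rho$ and $\rho'$ of Table \ref{pairs}.

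\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c||c|c||c|c|}
\hline
 & $G$ & $Q$ & $a$ & $X(a)$ & $b$ & $X(b)$\\
\hline\hline
(a) & $(4)$ & $\frac{i^2}{4}$ & $2$ & $(23,4600,7)$ & $1$ & $(23,47104,7)$\\
(b) & $\sm{4&2\\2&4}$ & $\frac{i^2}{4}+\frac{(i-2j)^2}{12}$ & $(2,2)$ & $(22,891,5)$ & $(2,1)$ & $(22,2816,5)$\\
(c) & $(6)$ & $\frac{i^2}{6}$ & $3$ & $(23,552,5)$ & $2$ & $(23,11178,5)$\\
(d) & $\sm{6&3\\3&4}$ & $\frac{i^2}{6}+\frac{(i-2j)^2}{10}$ & $(3,1)$ & $(22,275,4)$ & $(2,1)$ & $(22,7128,5)$\\
(e) & $\sm{6&4\\4&6}$ & $\frac{(i+j)^2}{20}+\frac{(i-j)^2}{4}$ & $(3,3)$ & $(22,100,3)$ & $(3,2)$ & $(22,352,3)$\\
(f) & $\sm{6&3&3\\3&4&1\\3&1&4}$ & $\frac{i^2+(j-l)^2}{6}+\frac{(i-j-l)^2}{4}$ & $(3,1,1)$ & $(21,112,3)$ & $(3,1,2)$ & $(21,162,3)$\\[3pt]
\hline
\end{tabular}
\medskip
\caption{Six sections of $\Lambda_{24}$. The coordinates of a label are $i,j,l$, and $(n,N,\tau)$ denotes a $\tau$-design of $N$ points in dimension $n$.}
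\label{sections}
\end{table}

The group $\operatorname{Aut}\Lambda$ is transitive on the tuples $(s_1,\dots,s_r)$ with any one of these Gram matrices. This restates classical facts \cite[Chapter 10]{CS}: the group is transitive on $\Lambda(2)$ and on $\Lambda(3)$, and the successive stabilizers are transitive as follows: $Co_2$ on $C_{4600}$, $Co_3$ on $C_{552}$ and $C_{11178}$, and $McL$ on $C_{275}$. We use this only to know that the codes do not depend, up to isometry, on the choice of the tuple.

\section{Strength of the codes derived from the Leech lattice}\label{derived}

The next lemma is the derived design argument of Delsarte, Goethals, and Seidel \cite[Theorem 8.2]{DGS}, with an arbitrary axis as in \cite[Theorem 3.2]{BBDHSS}.

\begin{lemma}\label{slice}
Let $X\subset\R^n$ be a $\tau$-design, let $s\neq0$, and let $\pi$ be the projection onto $s^\perp$. If $p$ is a nonconstant homogeneous harmonic polynomial on $s^\perp$ and $\ell$ is a polynomial in one variable with $\deg p+\deg\ell\le\tau$, then
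\begin{equation}\label{harm}
\sum_{x\in X}\ell(x\cdot s)\,p(\pi x)=0 .
\end{equation}
In particular, if $x\cdot s$ takes at most $k$ values on $X\setminus\R s$, then each of the corresponding level sets projects to a $(\tau+1-k)$-design.
\end{lemma}

\begin{proof}
The summand has mean zero on every section of the sphere by a hyperplane orthogonal to $s$, hence on the sphere. This gives \eqref{harm}. Points of $\R s$ contribute nothing to the sum. For the last claim, choose $\ell$ of degree at most $k-1$ vanishing at all levels but one.
\end{proof}

Averaging $\ell(x\cdot s)$ itself gives the sizes of the level sets, that is, the familiar cardinalities in Table \ref{sections}.

\begin{lemma}\label{strength}
The codes in Table \ref{sections} are designs of the stated strengths.
\end{lemma}

\begin{proof}
By \eqref{basic}, $x\cdot s_1$ takes at most five values on the $11$-design $\Lambda(2)$ in case (a), apart from $x=\pm s_1$, and at most seven in case (c). So Lemma \ref{slice} gives strengths $7$ and $5$.

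In the other cases we slice a code already obtained. Apply \eqref{basic} to $s_r$ and to $s_1-s_r$. The possible exceptions $x=s_r$ and $x=s_1-s_r$ project to the axis, and for all other $x$ we find the following.
\begin{center}
\begin{tabular}{cccc}
Case & Code sliced & Values of $x\cdot s_r$ & Resulting strength\\
\hline
(b) & $C_{4600}$ & $0,1,2$ & $7+1-3=5$\\
(d) & $C_{552}$ & $1,2$ & $5+1-2=4$\\
(e) & $C_{552}$ & $1,2,3$ & $5+1-3=3$\\
(f) & $C_{275}$ & $1,2$ & $4+1-2=3$
\end{tabular}
\end{center}

There remains $C_{7128}$ in case (d). The vectors $e:=s_2$ and $e':=s_1-s_2$ have norm $4$, and $e\cdot e'=-1$. Let $p$ be homogeneous and harmonic on $V$ with $1\le\deg p\le5$. Let $\sigma_{ij}$ be the sum of $p(\pi x)$ over the $x\in\Lambda(2)$ with $x\cdot e=i$ and $x\cdot e'=j$. We must show that $\sigma_{11}=0$. The level $i=2$ gives a $7$-design, on which $-2\le j\le1$ by \eqref{basic}. So \eqref{harm} with the factor $(j+1)(j+2)$ yields $\sigma_{20}=-3\sigma_{21}$. Symmetrically, $\sigma_{02}=-3\sigma_{12}$. The levels $i+j=3$ and $i+j=2$ give $5$-designs, so $\sigma_{21}+\sigma_{12}=0$ and $\sigma_{20}+\sigma_{11}+\sigma_{02}=0$. Hence $\sigma_{11}=0$.
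\end{proof}

\section{The pairs embedded in the $E_8$ lattice}\label{E8}

Let $M$ be one of the root lattices $E_8$, $E_7$, $E_6$, $A_5$, $D_5$. Each is a section of $E_8$, so $M^*$ is a projection of $E_8$. The codes in Table \ref{pairs} are the layers of $M^*$ of norms $\rho$ and $\rho'$ \cite[Chapter 4]{CS}. For $A_5$ they consist of the permutations of $\pm\frac16(5,-1,-1,-1,-1,-1)$ and of $\frac12(1,1,1,-1,-1,-1)$. For $D_5$ they are the cube $\{\pm\frac12\}^5$ and the ten unit vectors of $\Z^5$. These four codes are antipodal and invariant under an irreducible Weyl group, so they are $3$-designs. The minimal vectors of $E_7$, $E_7^*$, $E_6$, $E_6^*$ form $5$-designs \cite{Ve2}.

Condition (A) of Lemma \ref{criterion} is visible from the coordinates for $A_5$ and $D_5$. In the other three cases one of the layers lies in $M$, so $c\cdot d$ is an integer, and $|c\cdot d|\le\sqrt{\rho\rho'}<\theta+1$.

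For (B), let $X$ be one of the ten layers and let $v$ be a root of $M$. It suffices to show that $v\in\ispan(X)$. This is clear if $X$ has norm $2$. Otherwise some $x\in X$ has $x\cdot v=1$. Indeed, if $X$ has norm less than $2$, any $x$ with $x\cdot v>0$ will do, since $x\cdot v$ is an integer less than $2$. If $X$ has norm $4$, then $1$ is a scaled node, and it occurs by (A) and Theorem \ref{PULB}. Now $x-v\in M^*$ has the same norm as $x$, so $v=x-(x-v)\in\ispan(X)$.

Lemma \ref{criterion} and Remark \ref{even} now give the first six rows of Table \ref{pairs}.

\section{The pairs embedded in the Leech lattice}\label{Leech}

\subsection{The pair formed by the first two layers}\label{top}
Take $M=\Lambda$, $C=\Lambda(2)$, and $D=\Lambda(3)$. Condition (A) follows from \eqref{basic}. A shortest vector $v\in\Lambda\setminus\ispan(C)$ would satisfy $|v\pm c|\ge|v|$, hence $|v\cdot c|\le2$, for all $c\in C$. The polynomial $\prod_{j=-2}^2(v\cdot x-j)^2$ would then vanish on an $11$-design although its mean on the sphere is positive. Thus $\ispan(C)=\Lambda$. For each $c\in C$ the scaled node $2$ occurs, so some $d\in D$ has $c\cdot d=2$, and then $d-c\in D$. Hence $\ispan(D)=\Lambda$ as well, and Lemma \ref{criterion} applies.

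\subsection{The lattices generated by the derived codes}
We come to the main step.

\begin{proposition}\label{generation}
Let $X$ be any of the twelve codes in Table \ref{sections}. Then the differences of vectors of $X$ generate $M$.
\end{proposition}

\begin{proof}
Write the norm of $X$ as $2+\eps$, so that $\frac15\le\eps\le\frac74$, and fix $x_0\in X$. The coset $x_0+M$ is the projection of the set of all vectors of $\Lambda$ with the (nonzero) label of $X$. So its norms lie in $\{2+\eps,4+\eps,\dots\}$, and its vectors of norm $2+\eps$ are exactly those of $X$. For $u\in x_0+M$ and $x\in X$ we have $(u-x)\cdot x\in\Z$, that is,
\begin{equation}\label{cong}
u\cdot x\in\eps+\Z .
\end{equation}
Let $L:=\ispan(X-X)\subseteq M$, so that $X\subseteq x_0+L$. Suppose $L\ne M$. Choose a shortest vector $v\in M\setminus L$ and put $m:=|v|^2\ge4$.

\smallskip
\noindent{\bf Step 1.} \emph{Every $u\in(x_0+M)\setminus(x_0+L)$ satisfies $|u|^2\ge m+\eps$.}

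Since $u\notin X$, we have $|u|^2\ge4+\eps$. By Lemma \ref{cover}, some $x\in X$ has
\[
u\cdot x\ge\alpha\sqrt{(2+\eps)(4+\eps)}>\eps .
\]
For the strict inequality, note that $\phi:=\eps^2/((2+\eps)(4+\eps))$ increases with $\eps$, and that each of the twelve codes is of one of the following kinds:
\begin{itemize}
\item a $3$-design with $\eps\le\frac12$ and $n\le22$, where $\phi\le\frac1{45}<\frac1{22}\le\alpha^2$;
\item a $5$-design with $\eps\le\frac43$ and $n\le23$, where $\phi\le\frac1{10}<\frac3{25}\le\alpha^2$;
\item a $7$-design with $\eps<2$ and $n=23$, where $\phi<\frac16<\frac15=\alpha^2$.
\end{itemize}
Now \eqref{cong} gives $u\cdot x\ge\eps+1$. As $u-x\in M\setminus L$, we obtain $m\le|u-x|^2\le|u|^2-\eps$.

\smallskip
\noindent{\bf Step 2.} \emph{We have $v\cdot x\in\{-1,0,1\}$ for all $x\in X$, and $X$ is not a $4$-design.}

Step 1 with $u=x\mp v$ reads $m+2+\eps\mp2v\cdot x\ge m+\eps$, which is the first claim. It follows that $\E(v\cdot x)^4=\E(v\cdot x)^2>0$. For a $4$-design, \eqref{fourth} would give $n+2=3(2+\eps)m>26$, which is false.

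\smallskip
Only $C_{100}$, $C_{112}$, $C_{162}$, and $C_{352}$ remain. With $\lambda:=|X|(2+\eps)/n$, their parameters are
\[
(\eps,\lambda)=(\tfrac15,10),\quad(\tfrac14,12),\quad(\tfrac13,18),\quad(\tfrac12,40).
\]
In these four codes, $x\cdot x'\in\{\eps,\eps-1\}$ whenever $x'\ne\pm x$. Indeed, let $\tilde x,\tilde x'\in\Lambda(2)$ be the vectors with the label of $X$ that project to $x,x'$. Since $|s_1|^2=6$ and $\tilde x\cdot s_1=\tilde x'\cdot s_1=3$, inequality \eqref{basic} with $s=\tilde x'$ and $s=s_1-\tilde x'$ gives $\tilde x\cdot\tilde x'\in\{1,2\}$, and \eqref{proj} applies. Call $x$ and $x'$ \emph{neighbors} if $x\cdot x'=\eps-1$.

\smallskip
\noindent{\bf Step 3.} \emph{The set $P:=\{x\in X: v\cdot x=1\}$ is non-empty. Each of its points has a neighbor in $P$, and at least $22$ neighbors in $P$ if $X=C_{352}$.}

By Step 2 and \eqref{moments},
\[
2\sum_{x\in P}x=\sum_{x\in X}\big(v\cdot x+(v\cdot x)^2\big)\,x=\lambda v .
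\]
The inner product with $v$ gives $|P|=\lambda m/2$. The inner product with a point of $P$ that has $\delta$ neighbors in $P$ gives $2+\eps|P|-\delta=\lambda/2$. Therefore
\[
\delta=2+\tfrac{\lambda}{2}(\eps m-1)\ge2+\tfrac{\lambda}{2}(4\eps-1),
\]
and the right side equals $1$, $2$, $5$, $22$ for the four codes.

\smallskip
\noindent{\bf Step 4.} \emph{The contradiction.}

Let $x,x'\in P$ be neighbors and put $z:=x+x'-v$, so that $|z|^2=m-2+4\eps$. For $y\in X$, the vector $z-y$ lies in $(x_0+M)\setminus(x_0+L)$ and has norm $m+5\eps-2z\cdot y$. By Step 1,
\begin{equation}\label{key}
z\cdot y\le2\eps\qquad\text{for all }y\in X .
\end{equation}

Suppose first that $\eps<\frac12$. By \eqref{cong} and \eqref{key}, $j:=2\eps-z\cdot y$ is a nonnegative integer for every $y\in X$. Averaging over $y$ and using \eqref{moments}, we get
\[
0\le\E\, j(j-1)(j-2)=(1-2\eps)\Big(4\eps(1-\eps)-\frac{3(2+\eps)|z|^2}{n}\Big).
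\]
As $n\le22$ and $|z|^2\ge2+4\eps$, this forces $3(2+\eps)(2+4\eps)\le88\eps(1-\eps)$, or $50\eps^2-29\eps+6\le0$. That is impossible, because the discriminant is negative.

Finally let $\eps=\frac12$, so that $X=C_{352}$. This code is antipodal, since $\tilde x\mapsto s_1-\tilde x$ preserves the label $(3,2)$ and the norm. Let $x_1,\dots,x_{22}\in P$ be distinct neighbors of $x$. For $i\neq l$, inequality \eqref{key} with $x'=x_i$ and $y=-x_l$ gives $x_i\cdot x_l\ge\frac12$, hence $x_i\cdot x_l=\frac12$. Thus the $23$ vectors $-x,x_1,\dots,x_{22}$ have norm $\frac52$ and mutual inner products $\frac12$. Their Gram matrix is positive definite, although $n=22$. This contradiction completes the proof.
\end{proof}

\subsection{The six pairs in the sections of $\Lambda_{24}$}
Fix one of the cases (a)--(f), and let $C$ and $D$ be the full layers of $M^*$ of norms $\rho$ and $\rho'$. We first check that they are the codes named in Table \ref{pairs}.

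\begin{lemma}\label{layers}
The layers $C$ and $D$ are the disjoint unions of the codes $X(\cdot)$, taken over the classes of labels in Table \ref{classes}. In particular $C=X(a)\cup(-X(a))$. Each piece of $D$ is the code $X(b)$ of some tuple with the same Gram matrix and the same span as $(s_1,\dots,s_r)$.
\end{lemma}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|l|l|}
\hline
 & $Q=4-\rho$ (pieces of $C$) & $Q=4-\rho'$ (pieces of $D$)\\
\hline\hline
(a) & $\{2,-2\}$ & $\pm\{1\}$\\
(b) & $\pm\{(2,2),(-2,0),(0,-2)\}$ & $\{\pm(2,1)\}$, \ $\{\pm(1,2)\}$, \ $\{\pm(1,-1)\}$\\
(c) & $\{3,-3\}$ & $\pm\{2\}$\\
(d) & $\pm\{(3,1),(-3,-2),(0,2)\}$ & $\pm\{(2,1)\}$\\
(e) & $\pm\{(3,3),(-3,-1),(-1,-3)\}$ & $\{\pm(3,2)\}$, \ $\{\pm(2,3)\}$\\
(f) & $\pm\{(3,1,1),(-3,-2,-2),$ & $\pm\{(3,1,2),(-3,-2,-1),(0,2,0),(0,0,-2)\}$,\\
 & $\qquad(0,2,-1),(0,-1,2)\}$ & $\pm\{(1,-1,2),(1,2,-1),(-2,-2,-2),(-2,0,0)\}$\\
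\hline
\end{tabular}
\medskip
\caption{All integer solutions of $Q=4-\rho$ and $Q=4-\rho'$. Braces enclose solutions that are congruent modulo $G\Z^r$, and $\pm\{\cdots\}$ stands for two classes.}
\label{classes}
\end{table}

\begin{proof}
Let $\pi x$, with $x\in\Lambda$, have norm $\rho$ or $\rho'$. Subtracting integer multiples of $s_r,\dots,s_1$ from $x$, in this order, makes its coefficients along the Gram--Schmidt vectors of $s_1,\dots,s_r$ at most $\frac12$ in absolute value. Then
\[
0<|x|^2\le\rho'+\tfrac14\tr G\le\tfrac{35}{6}<6 .
\]
So $x\in\Lambda(2)$, and its label solves $Q=4-\rho$ or $Q=4-\rho'$. The solutions are read off from the sums of squares in Table \ref{sections}, and they are listed in Table \ref{classes}.

Congruent solutions give the same code, by translation along a vector of $\ispan(s_1,\dots,s_r)$. If the codes of two labels $a',a''$ meet, then $Q(a'-a'')$ is the norm of a vector of $\Lambda$, hence an even integer. For the first labels of two different classes in the same layer, this number is one of $1$, $3$, $7$, $\frac43$, $\frac83$, $\frac{16}3$, $\frac{20}3$, $\frac{32}5$, $\frac{36}5$. So different classes give disjoint codes.

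Negating the tuple negates all labels. The remaining labels of pieces of $D$ become $b$ under the following changes of tuple, each of which preserves $G$:
\begin{itemize}
\item $(s_2,s_1)$ for the label $(1,2)$ in (b) and the label $(2,3)$ in (e);
\item $(s_1-s_2,s_1)$ for the label $(1,-1)$ in (b);
\item $(s_3-s_2,-s_2,s_1-s_2)$ for the label $(1,-1,2)$ in (f), as in \cite[Subsection 5.7]{BBDHSS}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{even}, Section \ref{E8}, and Subsection \ref{top}, only the cases (a)--(f) are left. By Lemma \ref{layers} the layers $C$ and $D$ are the codes of Table \ref{pairs}, and the pieces of $D$ are isometric by the transitivity noted in Subsection \ref{lattices}. A disjoint union of $\tau$-designs on one sphere is a $\tau$-design, and an antipodal $4$-design is a $5$-design. So $C$ and $D$ have the stated type by Lemma \ref{strength}.

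For (A), let $c\in X(a)$ and $d\in X(b)$. They are projections of distinct vectors of $\Lambda(2)$. The values of $Q(a,b)$ in the six cases are $\frac12,1,1,1,\frac32,\frac32$, so \eqref{basic} and \eqref{proj} give
\[
c\cdot d\le2-Q(a,b)=\theta .
\]
By \eqref{nodes}, $\theta$ is the largest scaled node, and $X(b)$ is itself a design of the stated type. Lemma \ref{cover} therefore shows that every $c\cdot d$ is a scaled node. The nodes are symmetric about $0$, so this holds for all $c\in C$. Since $C$ depends only on $V$, the last assertion of Lemma \ref{layers} extends the conclusion from $X(b)$ to every piece of $D$.

Condition (B) follows from Proposition \ref{generation}, and Lemma \ref{criterion} completes the proof.
\end{proof}

\begin{remark}
Proposition \ref{generation} also explains the indices found by computer in \cite{BBDHSS}. A sublattice of $\Lambda$ that contains all minimal vectors with label $a$, or all those with label $b$, contains $M$, so its index can be read from the labels. In case (e), for example, the labels $(3,3)$, $(3,2)$, $(2,3)$ generate $\Z^2$. Hence $s_1$ and the $100$ vectors with label $(3,3)$ span a sublattice of index $\det\sm{6&4\\3&3}=6$, while $s_2$ and the $352$ vectors with label $(3,2)$ span one of index $\det\sm{3&2\\4&6}=10$. Both values agree with the Smith normal forms in \cite[Subsection 5.6]{BBDHSS}.
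\end{remark}

\begin{thebibliography}{99}

\bibitem{Bor1} S. V. Borodachov, \emph{Absolute minima of potentials of certain regular spherical configurations}, arXiv:2210.04295.

\bibitem{Bor2} S. V. Borodachov, \emph{Absolute minima of potentials of a certain class of spherical designs}, arXiv:2212.04594.

\bibitem{Bor3} S. V. Borodachov, \emph{Universal minima of potentials of certain spherical designs contained in the fewest parallel hyperplanes}, arXiv:2301.06623.

\bibitem{BBDHSS} S. V. Borodachov, P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff, M. M. Stoyanova, \emph{Universal polar dual pairs of spherical codes found in $E_8$ and the Leech lattice}, arXiv:2512.25037.

\bibitem{BDHSS1} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, \emph{On polarization of spherical codes and designs}, J. Math. Anal. Appl. 524 (2023), 127065.

\bibitem{BDHSS2} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, \emph{Universal minima of discrete potentials for sharp spherical codes}, Rev. Mat. Iberoam. 41 (2025), 603--650.

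\bibitem{CK} H. Cohn, A. Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. 20 (2007), 99--148.

\bibitem{CS} J. H. Conway, N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, New York, 1999.

\bibitem{DGS} P. Delsarte, J.-M. Goethals, J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata 6 (1977), 363--388.

\bibitem{DR} M. Dutour Sikiri\'c, K. Rybnikov, \emph{Delaunay polytopes derived from the Leech lattice}, arXiv:0907.0776.

\bibitem{FL} G. Fazekas, V. I. Levenshtein, \emph{On upper bounds for code distance and covering radius of designs in polynomial metric spaces}, J. Combin. Theory Ser. A 70 (1995), 267--288.

\bibitem{Haf} P. R. Hafner, \emph{On the graphs of Hoffman--Singleton and Higman--Sims}, Electron. J. Combin. 11 (2004), R77.

\bibitem{Kom} S. D. Kominers, \emph{Extremal Type II lattices of rank $72$ are generated by their second shell}, arXiv:2606.08734.

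\bibitem{Neb} G. Nebe, \emph{Boris Venkov's theory of lattices and spherical designs}, arXiv:1201.1834.

\bibitem{NR} N. Nikolov, R. Rafailov, \emph{On extremums of sums of powered distances to a finite set of points}, Geom. Dedicata 167 (2013), 69--89.

\bibitem{Sto} K. B. Stolarsky, \emph{The sum of the distances to $N$ points on a sphere}, Pacific J. Math. 57 (1975), 563--573.

\bibitem{Ve1} B. B. Venkov, \emph{On even unimodular extremal lattices}, Trudy Mat. Inst. Steklov. 165 (1984), 43--48.

\bibitem{Ve2} B. Venkov, \emph{R\'eseaux et designs sph\'eriques}, in: R\'eseaux euclidiens, designs sph\'eriques et formes modulaires, Monogr. Enseign. Math. 37, Geneva, 2001, 10--86.

\end{thebibliography}

\end{document}
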